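\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\H{\mathcal{H}}
\def\c{\mathfrak{c}}
\def\s{\mathfrak{s}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Any two angular momenta locally determine a radial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Dirichlet spectra of a radial Schr\"odinger operator for any two angular momenta determine the potential near zero, and near a generic potential, in every dimension. This settles the linearized and local forms of a conjecture of Rundell and Sacks, previously known for a few pairs. The proof rests on elementary estimates for integrals of products of Bessel functions.
\end{abstract}
\maketitle

\section{Introduction}

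Let $q\in L^2(0,1)$ be real-valued. Separation of variables splits the Dirichlet realization of $-\Delta+q(|\cdot|)$ on the unit ball of $\R^d$, $d\ge2$, into the operators
$$H_\nu(q)=-\frac{d^2}{dx^2}+\frac{\nu^2-1/4}{x^2}+q(x),\qquad 0<x<1,$$
where $\nu=\ell+(d-2)/2$ and $\ell=0,1,2,\dots$ is the angular momentum. We allow any real $\nu\ge0$, and take the Friedrichs extension, with the Dirichlet condition at $x=1$.

The spectrum of one such operator leaves an infinite dimensional family of potentials undetermined \cite{PT,GR,Se}. Rundell and Sacks \cite{RS} conjectured, for $d=3$, that the spectra for any two angular momenta determine $q$. They supported this by studying the linearization at $q=0$ for small $\ell$. Up to a positive factor, the derivative at $q=0$ of the $n$-th eigenvalue in the direction $\zeta$ is
\begin{equation}\label{I}
I_{\nu,n}(\zeta):=\int_0^1\zeta(x)J_\nu(j_{\nu,n}x)^2\,x\,dx,
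\end{equation}
where $j_{\nu,n}$ is the $n$-th positive zero of the Bessel function $J_\nu$.

Fix $\nu\ge0$ and an integer $m\ge1$. We call two potentials \emph{isospectral} if they give the same spectrum for $H_\nu$ and the same spectrum for $H_{\nu+m}$. Our result is the following.

\begin{theorem}\label{thm}
Let $\nu\ge0$ be real and let $m\ge1$ be an integer.
\begin{itemize}
\item[$(i)$] If $\zeta\in L^2(0,1)$ and $I_{\nu,n}(\zeta)=I_{\nu+m,n}(\zeta)=0$ for all $n\ge1$, then $\zeta=0$.
\item[$(ii)$] There is $\rho>0$ such that isospectral potentials of $L^2$ norm at most $\rho$ are equal.
\end{itemize}
Moreover, the following holds for potentials of arbitrary size.
\begin{itemize}
\item[$(iii)$] For every $R>0$ there is $N$ such that isospectral potentials $q,\tilde q$ of norm at most $R$ are equal, provided $\int_0^1(q-\tilde q)\cos(\pi nx)\,dx=0$ for $1\le n\le N$.
\item[$(iv)$] There is an open dense set $U\subset L^2(0,1)$, each point of which has a neighbourhood containing no two distinct isospectral potentials. For every $q$, we have $tq\in U$ for all real $t$ outside a discrete set.
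\item[$(v)$] For $q$ in a residual subset of $L^2(0,1)$, every ball contains only finitely many potentials isospectral to $q$.
\end{itemize}
\end{theorem}

Thus the linearized and the local form of the conjecture hold for all pairs of angular momenta and in all dimensions. We do not prove the unrestricted global form: for potentials far from each other, we assert only $(iii)$ and $(v)$.

The closest earlier result is due to Gobin, Gr\'ebert, Helffer and Nicoleau \cite{GGHN}. They proved $(i)$ and $(ii)$ for $d=3$ and the three pairs of angular momenta $(0,1)$, $(1,2)$, $(0,3)$, by analyzing a singular differential equation for each pair. See also \cite{SC} for early work on the problem, and \cite{GGHN2,GGHN3} for analogues concerning first order systems. Carlson and Shubin \cite{CS} showed that isospectral sets are locally finite dimensional when $m$ is odd; part $(iii)$ removes the parity restriction. To our knowledge, local uniqueness was not known for any even $m$.

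Our approach follows the treatment of sixfold Bessel integrals by Oliveira e Silva and Thiele \cite{OT}. They expand all but two of the Bessel factors asymptotically and sort the resulting terms by frequency. The remaining integrals of two Bessel functions are handled by exact identities, which come from the recurrence relations, the Weber--Schafheitlin formula and band limitation. Here the core integrals are of the type
\begin{equation}\label{core}
\int_0^1\zeta(x)J_\mu(kx)\big(J_\mu+iY_\mu\big)(kx)\,kx\,dx,\qquad \mu=\nu,\dots,\nu+m.
\end{equation}
We keep these exact and expand the Bessel factors evaluated at the boundary. An exact identity in $k$ then captures the non-oscillatory part, uniformly in the pair of angular momenta.

Section \ref{sec:back} collects the facts on Bessel functions that we need, and Section \ref{sec:useful} treats the integrals \eqref{core}. In Section \ref{sec:I} we expand the characteristic function of $H_\mu(q)$ and estimate its nonlinear part. The linear part is bounded from below in Section \ref{sec:II} for odd $m$ and in Section \ref{sec:III} for even $m$. Section \ref{sec:all} completes the proof.

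The pair $\ell=0,2$ in dimension three shows where the difficulty lies. For $\zeta$ supported away from the origin, both families \eqref{I} reduce, after normalization and up to errors $O(1/n)$, to the mean of $\zeta$ and its coefficients against $\cos(2\pi nx)$. To leading order, neither spectrum sees the part of $\zeta$ which is odd about $x=1/2$. That part has to be recovered from terms of order $1/n$, which is also the order of the terms quadratic in the potential. What makes this possible is that the leading quadratic terms cancel between the two spectra, while the linear ones do not.

Throughout, constants depend only on $\nu$ and $m$, potentials are real, $\|\cdot\|$ is the norm of $L^2(0,1)$, and $L^2_0$ is the subspace of functions of mean zero.

\section{Background on Bessel functions}\label{sec:back}

The facts quoted in this section can be found in \cite{W}. For $\mu\ge0$ and $z>0$, set
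$$u_\mu(z):=\sqrt{\pi z/2}\,J_\mu(z),\qquad v_\mu(z):=-\sqrt{\pi z/2}\,Y_\mu(z),\qquad h_\mu:=v_\mu+iu_\mu .$$
With $\beta_\mu:=(2\mu-1)\pi/4$, Hankel's expansion reads
\begin{equation}\label{hankel}
h_\mu(z)=e^{i(z-\beta_\mu)}\Big(1+i\,\frac{4\mu^2-1}{8z}+O(z^{-2})\Big),\qquad z\ge1 .
\end{equation}
The Wronskian identity is $\Im(\overline{h_\mu}h_\mu')=1$. Hence $h_\mu=|h_\mu|e^{i\theta_\mu}$, where $\theta_\mu'=|h_\mu|^{-2}$ and, for $z\ge1$,
\begin{equation}\label{phase}
|h_\mu|=1+O(z^{-2}),\qquad \theta_\mu'=1+O(z^{-2}),\qquad \theta_\mu=z-\beta_\mu+\frac{4\mu^2-1}{8z}+O(z^{-2}).
\end{equation}
Let $b_\mu(z):=\min(1,z)^{\mu+1/2}$. The behaviour at the origin gives, also when $\mu=0$,
\begin{equation}\label{origin}
|u_\mu|\le Cb_\mu,\qquad |v_\mu|\,b_\mu\le C\qquad\text{on }(0,\infty).
\end{equation}
The kernel of the core integrals is
$$G_\mu:=1+2iu_\mu h_\mu=1-2u_\mu^2+2iu_\mu v_\mu=1+h_\mu^2-|h_\mu|^2 .$$
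The function $zG_\mu'(z)$ is bounded on bounded intervals, and by \eqref{hankel} and \eqref{origin},
\begin{equation}\label{G}
G_\mu(z)=e^{2i(z-\beta_\mu)}+O\big((1+z)^{-1}\big),\qquad z>0 .
\end{equation}

\begin{lemma}\label{rec}
For $\mu\ge0$, we have $z(G_\mu+G_{\mu+1})'=(2\mu+1)(G_\mu-G_{\mu+1})$.
\end{lemma}

\begin{proof}
Both $y=u$ and $y=h$ satisfy
$$y_\mu'=\frac{\mu+1/2}{z}\,y_\mu-y_{\mu+1},\qquad y_{\mu+1}'=y_\mu-\frac{\mu+1/2}{z}\,y_{\mu+1}.$$
When we differentiate $u_\mu h_\mu+u_{\mu+1}h_{\mu+1}$, the mixed products cancel.
\end{proof}

We also need the Weber--Schafheitlin formula of \cite[Lemma 4]{OT} with a complex exponent \cite[\S13.41]{W}. For $-1<\Re s<0$,
\begin{equation}\label{WS}
\int_0^\infty u_\mu(z)^2z^{s-1}dz=M_\mu(s):=\frac{\pi2^{s-1}\,\Gamma(-s)\,\Gamma(\mu+\frac{1+s}2)}{\Gamma(\frac{1-s}2)^2\,\Gamma(\mu+\frac{1-s}2)} .
\end{equation}
The meromorphic function $M_\mu$ has no zeros or poles on the line $\Re s=1/2$. By Stirling's formula, its modulus tends to $\sqrt\pi/4$ at both ends of that line. It is therefore bounded from below there.

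\section{Useful estimates for the core integrals}\label{sec:useful}

For real $\zeta\in L^2(0,1)$, define a continuously differentiable function of $k>0$ by
$$F_\mu(k):=\int_0^1\zeta(x)G_\mu(kx)\,dx .$$

\begin{lemma}\label{F}
The following holds.
\begin{itemize}
\item[(a)] We have $\sup|F_\mu|+\|F_\mu\|_{L^2(0,\infty)}\le C\|\zeta\|$, and $F_\mu(k)\to0$ as $k\to\infty$.
\item[(b)] If $\zeta\in L^2_0$, then $\|\zeta\|\le C\|\Re F_\mu\|_{L^2(0,\infty)}$.
\item[(c)] If $\zeta\in L^2_0$ and $e^{\eta k}F_\mu\in L^2(0,\infty)$ for some $\eta>0$, then $\zeta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The main term of \eqref{G} contributes a Fourier transform of $\zeta$. The error term contributes at most $C\int_0^1|\zeta(x)|(1+kx)^{-1}dx$. This is $O(\|\zeta\|(1+k)^{-1/2})$, and its $L^2$ norm is $O(\|\zeta\|)$ by Hilbert's inequality. This proves (a).

For $\zeta\in L^2_0$ we have $\Re F_\mu(k)=-2\int_0^1\zeta(x)u_\mu(kx)^2dx$. In proving (b) we may assume, by (a), that $\zeta\in C_c^\infty(0,1)$. Then $\Re F_\mu=O(\min(k,1/k))$, so its Mellin transform is holomorphic for $|\Re s|<1$. By \eqref{WS},
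$$\int_0^\infty\Re F_\mu(k)\,k^{s-1}dk=-2M_\mu(s)\int_0^1\zeta(x)x^{-s}dx$$
for $-1<\Re s<0$, and hence by continuation for $\Re s=1/2$. Plancherel's theorem on that line gives (b).

Part (c) uses band limitation, as does \cite[Lemma 2]{OT}. The function $k^{-2\mu-1}\Re F_\mu(k)$ extends to an even entire function of exponential type. By the hypothesis and the Paley--Wiener theorem, its Fourier transform is both real analytic and compactly supported. Thus $\Re F_\mu=0$, and (b) applies.
\end{proof}

We now link the orders $\nu$ and $\nu+m$. The chain used for this purpose is a frequency side counterpart of the index reduction operators of \cite{GR,RS,Se}. Write
$$f_j:=F_{\nu+j},\qquad c_j:=2(\nu+j)+1,\qquad 2\gamma:=\sum_{j=0}^{m-1}c_j=(\nu+m)^2-\nu^2,$$
and define
$$E:=\sum_{j=0}^{m-1}\frac{|f_j+f_{j+1}|^2}{c_j},\qquad L:=f_m-(-1)^mf_0=\sum_{j=0}^{m-1}(-1)^{m-1-j}(f_j+f_{j+1}).$$

\begin{lemma}\label{chain}
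We have
\begin{equation}\label{energy}
kE'=2\big(|f_0|^2-|f_m|^2\big),\qquad \int_0^\infty E\,dk=2\int_0^\infty\big(|f_m|^2-|f_0|^2\big)dk,
\end{equation}
\begin{equation}\label{L}
|L|^2\le2\gamma E,\qquad kL'=(-1)^{m-1}4\gamma f_0+O(E^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{rec} gives $k(f_j+f_{j+1})'=c_j(f_j-f_{j+1})$. Consequently
$$k\big(|f_j+f_{j+1}|^2\big)'=2c_j\big(|f_j|^2-|f_{j+1}|^2\big),$$
and the sum defining $kE'$ telescopes. Since $E$ is bounded and integrable, $kE$ tends to zero at the origin and along a sequence going to infinity. Integration by parts gives the second identity in \eqref{energy}. The inequality in \eqref{L} is Cauchy--Schwarz. For the last formula, differentiate the sum defining $L$ and use $f_j=(-1)^jf_0+O(E^{1/2})$.
\end{proof}

\section{Part I. Expanding the characteristic function}\label{sec:I}

For $k>0$, let
$$K_\mu(x,y):=u_\mu(kx)v_\mu(ky)-v_\mu(kx)u_\mu(ky).$$
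The regular solution of $H_\mu(q)\varphi=k^2\varphi$ is defined by
$$\varphi(x)=u_\mu(kx)+k^{-1}\int_0^xK_\mu(x,y)q(y)\varphi(y)\,dy,$$
and the characteristic function is $\Delta_\mu(k;q):=\varphi(1)$. We use the following standard fact, see \cite{KST}: $k^{-\mu-1/2}\Delta_\mu(k;q)$ is an entire function of $k^2$ of order at most $1/2$, whose zeros are simple and are the eigenvalues of $H_\mu(q)$.

Iteration gives
\begin{equation}\label{series}
\Delta_\mu(k;q)=u_\mu(k)+\sum_{p\ge1}k^{-p}\,T_{\mu,p}(q,\dots,q),
\end{equation}
where, with $x_0:=1$,
$$T_{\mu,p}(q_1,\dots,q_p):=\int_{0<x_p<\dots<x_1<1}u_\mu(kx_p)\prod_{i=1}^pK_\mu(x_{i-1},x_i)\,q_i(x_i)\,dx_1\cdots dx_p .$$
By \eqref{origin}, $|K_\mu(x,y)|\,b_\mu(ky)\le Cb_\mu(kx)$ for $y\le x$. So the kernel of $T_{\mu,p}$ is bounded by $C^p$, and
\begin{equation}\label{Tp}
|T_{\mu,p}(q_1,\dots,q_p)|\le C^p(p!)^{-1/2}\|q_1\|\cdots\|q_p\| .
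\end{equation}
The linear term is a core integral multiplied by a boundary factor:
\begin{equation}\label{T1}
2T_{\mu,1}(\zeta)=A_\mu(k)-v_\mu(k)\int_0^1\zeta,\qquad A_\mu(k):=\Re\big(\overline{h_\mu(k)}\,F_\mu(k)\big).
\end{equation}

\begin{lemma}\label{spec}
The following holds.
\begin{itemize}
\item[(a)] If $H_\mu(q)$ and $H_\mu(\tilde q)$ have the same spectrum, then $\Delta_\mu(\cdot\,;q)=\Delta_\mu(\cdot\,;\tilde q)$ and $\tilde q-q\in L^2_0$.
\item[(b)] If $\zeta$ is real and $I_{\mu,n}(\zeta)=0$ for all $n$, then $\zeta\in L^2_0$ and $A_\mu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the two characteristic functions are proportional by Hadamard's theorem. Both are $u_\mu(k)+O(1/k)$, so they are equal. Now \eqref{series}, \eqref{T1} and Lemma \ref{F}(a) show that $v_\mu(k)\int(\tilde q-q)\to0$ as $k\to\infty$. Hence the integral vanishes.

In (b), we have $\Re F_\mu(j_{\mu,n})=\int\zeta$ for every $n$, so $\int\zeta=0$. As in \cite{GGHN}, we then use the Kneser--Sommerfeld formula, that is, the eigenfunction expansion of the Green function of $H_\mu(0)$ on the diagonal:
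$$\frac{K_\mu(1,x)\,u_\mu(kx)}{k\,u_\mu(k)}=\sum_{n\ge1}\frac{\varphi_n(x)^2}{j_{\mu,n}^2-k^2}.$$
The normalized eigenfunctions $\varphi_n$ are multiples of $u_\mu(j_{\mu,n}x)$ and are uniformly bounded. Integrating against $\zeta$ gives $T_{\mu,1}(\zeta)=0$.
\end{proof}

Let $\H:=L^2((1,\infty);\R^2)$. For even $m$, put $\varepsilon:=(-1)^{m/2}$. We combine two functions of $k\geq1$ by means of
$$P(g,\tilde g):=\begin{cases}(g,\tilde g),&\text{if $m$ is odd},\\ \big(g,\,k(\varepsilon\tilde g-g)\big),&\text{if $m$ is even},\end{cases}$$
and we set
$$\A\zeta:=P(A_\nu,A_{\nu+m}),\qquad \N_p:=2k^{1-p}P(T_{\nu,p},T_{\nu+m,p}),\qquad \N(q):=\sum_{p\ge2}\N_p(q,\dots,q).$$
For $q\in L^2_0$, formulas \eqref{series} and \eqref{T1} give the pointwise identity
\begin{equation}\label{split}
2kP\big(\Delta_\nu(k;q)-u_\nu(k),\ \Delta_{\nu+m}(k;q)-u_{\nu+m}(k)\big)=\A q+\N(q).
\end{equation}
For even $m$ we do not claim that $\A q$ lies in $\H$. The nonlinear part always does.

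\medskip
\noindent{\bf Estimate A.} {\it For $p\ge2$, the $p$-linear map $\N_p:(L^2_0)^p\to\H$ has norm at most $C^p(p!)^{-1/2}$, and sends bounded sets to relatively compact sets.}

\begin{proof}[Proof of Estimate A]
By \eqref{Tp}, each component of $\N_p$ is bounded by $C^p(p!)^{-1/2}k^{-1}\prod\|q_i\|$, except for the second component of $\N_2$ when $m$ is even. For that component we claim that
\begin{equation}\label{quad}
\big|(\varepsilon T_{\nu+m,2}-T_{\nu,2})(q_1,q_2)\big|\le C\big(k^{-3/4}\|q_1\|+k^{-1/2}|\widehat{q_1}(2k)|\big)\|q_2\| ,
\end{equation}
where $\widehat{q_1}(\xi)=\int_0^1q_1(x)e^{-i\xi x}dx$. These bounds give the norm estimate. They also show that, for arguments in a bounded set, the $L^2$ norms on $(K,\infty)$ tend to zero uniformly as $K\to\infty$. On $[1,K]$ the images are equicontinuous, because the kernels are bounded and continuous in $k$. Compactness follows.

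To prove \eqref{quad}, fix $\mu\in\{\nu,\nu+m\}$ and drop it from the notation. Let $\s(z):=\sin(z-\beta)$ and $\c(z):=\cos(z-\beta)$. On $0<y<x<1$, the kernel of $T_{\mu,2}$ is
$$t=K(1,x)\big[u(kx)\,(uv)(ky)-v(kx)\,u^2(ky)\big].$$
We expand its factors in two stages, setting
\begin{align*}
t^\flat&:=\sin(k(1-x))\big[\s(kx)\,(uv)(ky)-\c(kx)\,u^2(ky)\big],\\
t^\sharp&:=\sin(k(1-x))\big[\s(kx)\,(\s\c)(ky)-\c(kx)\,\s^2(ky)\big].
\end{align*}
Passing from $\mu=\nu$ to $\mu=\nu+m$ multiplies $\s$ and $\c$, and hence $t^\sharp$, by $\varepsilon$. So the contributions of $t^\sharp$ cancel in \eqref{quad}.

Next, $|t-t^\flat|\le C(1+kx)^{-1}$. This follows from \eqref{hankel} when $kx\ge1$, and from the boundedness of both kernels otherwise. Since $x^{1/2}(1+kx)^{-1}\le k^{-3/4}x^{-1/4}$, the contribution of $t-t^\flat$ is at most
$$C\|q_2\|\int_0^1\frac{|q_1(x)|\,x^{1/2}}{1+kx}\,dx\le Ck^{-3/4}\|q_1\|\|q_2\| .$$

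Finally, $t^\flat-t^\sharp$ is a sum of two terms $a(x)r(ky)$. Here $|r(z)|\le C(1+z)^{-1}$, and $a$ is a linear combination of $1$ and $e^{\pm2ikx}$ with coefficients bounded in $k$. The frequency zero part of $a$ is orthogonal to $q_1$. Writing $\int_y^1=\int_0^1-\int_0^y$, we therefore get
$$\Big|\int_y^1q_1(x)a(x)\,dx\Big|\le C\big(|\widehat{q_1}(2k)|+y^{1/2}\|q_1\|\big).$$
Integration against $|q_2(y)|(1+ky)^{-1}$ yields the right-hand side of \eqref{quad}.
\end{proof}

\section{Part II. Odd differences}\label{sec:II}

The goal of this section and the next is a lower bound for the linear part of \eqref{split}.

\medskip
\noindent{\bf Estimate B.} {\it For every $\zeta\in L^2_0$, we have $\|\zeta\|\le C\|\A\zeta\|_\H$.}
\medskip

It suffices to verify the following two statements about elements of $L^2_0$.
\begin{itemize}
\item[(B1)] If $\A\zeta=0$, then $\zeta=0$.
\item[(B2)] If $\zeta_n\rightharpoonup0$ and $\|\A\zeta_n\|_\H\to0$, then the associated functions $f_0$ tend to zero in $L^2(0,\infty)$.
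\end{itemize}
Indeed, suppose that $\|\zeta_n\|=1$ and $\|\A\zeta_n\|_\H\to0$. Pass to a subsequence with weak limit $\zeta$. Then $\A\zeta_n\to\A\zeta$ pointwise, so $\A\zeta=0$, and $\zeta=0$ by (B1). Now (B2) contradicts Lemma \ref{F}(b).

When proving (B2) we suppress the index $n$. By Lemma \ref{F}(a), all the $f_j$ are then bounded in $L^2\cap L^\infty$, and tend to zero pointwise and in $L^2(0,K)$ for every $K$.

Let $\theta:=\theta_\nu(k)$ and $D(k):=|\A\zeta(k)|$, and define real functions $X,Y,Q$ by
$$e^{-i\theta}L=X+iY,\qquad Q:=XY .$$
Then $|Q|\le|L|^2/2\le\gamma E$, and
\begin{equation}\label{XY}
X'=\theta'Y+\Re(e^{-i\theta}L'),\qquad Y'=-\theta'X+\Im(e^{-i\theta}L').
\end{equation}
By \eqref{phase},
\begin{equation}\label{delta}
\theta_{\nu+m}(k)=\theta-\frac{m\pi}2+\delta,\qquad \delta=\frac\gamma k+O(k^{-2}).
\end{equation}
The pointwise estimates below hold for $k\ge k_0$, where $k_0\ge4$ is a large constant depending only on $\nu$ and $m$.

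\begin{proof}[Proof of Estimate B for odd $m$]
Here $L=f_0+f_m$. From the definition of $A_\mu$ and \eqref{delta},
$$\Re(e^{-i\theta}f_0)=O(D),\qquad \Im(e^{-i\theta}f_m)=O(D+|f_m|/k).$$
In particular $|f_m|\le C(|L|+D)$, and so
\begin{equation}\label{odd1}
e^{-i\theta}f_0=iY+O(D+|L|/k),\qquad e^{-i\theta}f_m=X+O(D+|L|/k).
\end{equation}
By \eqref{L}, $L'=O((E^{1/2}+D)/k)$. Hence \eqref{XY} gives $Q'=Y^2-X^2+O((E+E^{1/2}D)/k)$. Together with \eqref{odd1}, this shows that
\begin{equation}\label{odd2}
|f_0|^2-|f_m|^2=Q'+O\big(E/k+E^{1/2}D+D^2\big).
\end{equation}
Thus the frequency zero terms have cancelled, and the frequency two term is a derivative.

For (B1) we have $D=0$. We remove the oscillation by the usual correction from the theory of adiabatic oscillators \cite{HL}, setting $\Lambda:=E-2Q/k$. For large $k$ we have $E/2\le\Lambda\le2E$. By \eqref{energy} and \eqref{odd2}, $|\Lambda'|\le C\Lambda/k^2$. Therefore $\Lambda(k)\le e^{C/k}\Lambda(\tilde k)$ whenever $\tilde k>k$. Since $\Lambda(\tilde k)\to0$ as $\tilde k\to\infty$, we find that $E=0$ for large $k$. Then $f_0=0$ for large $k$ by \eqref{odd1}, and Lemma \ref{F}(c) gives $\zeta=0$.

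For (B2), note that $\int_{k_0}^\infty E\,dk/k\le o(1)+C/K$ for every $K>k_0$, so this integral tends to zero. Inserting \eqref{odd2} into the second identity of \eqref{energy}, we obtain
$$\int_0^\infty E\,dk=2Q(k_0)+o(1)=o(1).$$
Hence $L\to0$ in $L^2$, and $f_0\to0$ in $L^2$ by \eqref{odd1}.
\end{proof}

\section{Part III. Even differences}\label{sec:III}

For even $m$ the two boundary factors are asymptotically parallel. The small angle $\delta$ in \eqref{delta} now carries the information.

\begin{proof}[Proof of Estimate B for even $m$]
Here $L=f_m-f_0$. Write $e^{-i\theta}f_0=a+ib$. By \eqref{delta},
$$\frac{A_\nu}{|h_\nu|}=a,\qquad \frac{\varepsilon A_{\nu+m}}{|h_{\nu+m}|}=(a+X)\cos\delta+(b+Y)\sin\delta .$$
By \eqref{phase} and the definition of $P$, the two left-hand sides are $O(D)$ and differ by $O(D/k)$. It follows that $b\sin\delta=-X+O((|L|+D)/k)$, and therefore
\begin{equation}\label{even1}
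\gamma e^{-i\theta}f_0=-ikX+O(|L|+D).
\end{equation}
Now \eqref{L} gives $e^{-i\theta}L'=4iX+O((E^{1/2}+D)/k)$. So \eqref{XY} becomes the hyperbolic system
$$X'=Y+O\big((E^{1/2}+D)/k\big),\qquad Y'=3X+O\big((E^{1/2}+D)/k\big),$$
whose leading part does not depend on $\nu$ or $m$. Consequently,
\begin{equation}\label{even2}
Q'\ge\tfrac12|L|^2-C(E+D^2)/k^2 .
\end{equation}

For (B1) we have $D=0$. Let $\sigma:=E-|L|^2/(2\gamma)$, which is nonnegative by \eqref{L}. In its derivative the large terms involving $f_0$ cancel. Indeed, by Lemma \ref{chain},
$$k\sigma'=2\big(|f_0|^2-|f_0+L|^2\big)+4\Re(\overline Lf_0)+O(|L|E^{1/2})=O(|L|E^{1/2}).$$
Thus $|\sigma'|\le|L|^2/8+CE/k^2$. We combine this with \eqref{even2} and $E=\sigma+|L|^2/(2\gamma)$ to get, for some constant $C_1$ and all large $k$,
$$Q'-|\sigma'|\ge\tfrac14|L|^2-C_1\sigma/k^2 .$$
The function $\Lambda:=Q+(1-C_1/k)\sigma$ therefore satisfies $\Lambda'\ge|L|^2/4$ for large $k$. It tends to zero at infinity, so for large $k$,
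$$0\le-\Lambda\le-Q\le\tfrac12|L|^2\le2\Lambda'.$$
Hence $-\Lambda(k)=O(e^{-k/2})$, with a constant depending on $\zeta$, and
$$\int_k^\infty|L|^2\le-4\Lambda(k)=O(e^{-k/2}).$$
Since $|f_0|\le Ck|L|$ by \eqref{even1}, we have $e^{k/8}f_0\in L^2(0,\infty)$. Lemma \ref{F}(c) gives $\zeta=0$.

For (B2), multiply \eqref{even2} by $w:=\min(k,K)^2$, where $K>k_0$, and integrate by parts on $(k_0,\infty)$. We have $|w'Q|\le w|L|^2/k\le w|L|^2/4$, so this term can be absorbed. Letting $K\to\infty$ gives
\begin{equation}\label{even3}
\int_{k_0}^\infty k^2|L|^2\,dk\le C|L(k_0)|^2+C\int_{k_0}^\infty(E+D^2)\,dk .
\end{equation}
The right-hand side is bounded. Since $L\to0$ in $L^2(0,K)$ for every $K$, it follows that $L\to0$ in $L^2(0,\infty)$. By \eqref{energy},
$$\int_0^\infty E\,dk\le2\|L\|_{L^2}\big(\|f_0\|_{L^2}+\|f_m\|_{L^2}\big)\to0 .$$
So the right-hand side of \eqref{even3} in fact tends to zero, and $f_0\to0$ in $L^2$ by \eqref{even1}.
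\end{proof}

\section{Putting it all together}\label{sec:all}

In part $(i)$ of Theorem \ref{thm} we may assume that $\zeta$ is real. The claim then follows from Lemma \ref{spec}(b) and Estimate B.

For the remaining parts, recall from Lemma \ref{spec}(a) that isospectral potentials have the same mean. Subtracting that mean shifts all eigenvalues by the same amount and does not increase norms. It therefore suffices to work in $L^2_0$.

By Estimate B, the inverse of $\A$ is bounded on $\A(L^2_0)\cap\H$. We extend it to the closure by continuity, and to the orthogonal complement by zero. This gives a bounded operator $B:\H\to L^2_0$ such that $B\A\zeta=\zeta$ whenever $\A\zeta\in\H$. Define
$$\Theta:L^2_0\to L^2_0,\qquad \Theta(q):=q+B\N(q).$$
By Estimate A, the series for $\N$ and for its derivative $\N'$ converge uniformly on bounded sets. In particular $\Theta$ is real analytic, and for every $R$ the sets
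$$\{B\N(q):\|q\|\le R\},\qquad \mathcal K_R:=\{B\N'(q)\zeta:\|q\|\le R,\ \|\zeta\|\le1\}$$
are relatively compact.

Let $q,\tilde q\in L^2_0$ be isospectral and put $\zeta:=\tilde q-q$. By Lemma \ref{spec}(a) and \eqref{split}, we have $\A\zeta=\N(q)-\N(\tilde q)\in\H$. Applying $B$ gives
\begin{equation}\label{final}
\Theta(\tilde q)=\Theta(q),\qquad\text{that is,}\qquad \zeta=-\int_0^1B\N'(q+t\zeta)\zeta\,dt .
\end{equation}
We now read off the remaining assertions.

\begin{itemize}
\item[$(ii)$] The series for $\N$ starts with the quadratic term. Hence $\|B\N'\|\le1/2$ on a ball of some radius $\rho>0$ about the origin. If $q$ and $\tilde q$ lie in that ball, then \eqref{final} forces $\zeta=0$.

\item[$(iii)$] Let $\Pi_N$ be the orthogonal projection onto the span of $\cos(\pi nx)$, $1\le n\le N$. These projections converge strongly to the identity of $L^2_0$. We may therefore choose $N$ so that $I-\Pi_N$ maps $\mathcal K_R$ into the ball of radius $1/2$. If $\Pi_N\zeta=0$, then applying $I-\Pi_N$ to \eqref{final} gives $\|\zeta\|\le\|\zeta\|/2$.

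\item[$(iv)$] Let $U_0$ be the open set on which $\Theta'$ is invertible. Near each point of $U_0$, the map $\Theta$ is a diffeomorphism, so \eqref{final} gives local uniqueness there. For fixed $q$, the map $t\mapsto B\N'(tq)$ extends to an entire family of compact operators which vanishes at $t=0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{ReS}, $tq\in U_0$ for all real $t$ outside a discrete set. In particular $U_0$ is dense. We take $U:=U_0+\R$.

\item[$(v)$] The map $\Theta$ is a smooth Fredholm map of index zero on a separable Hilbert space. By Smale's theorem \cite{Sm}, its critical values form a meagre set. The open dense set $U_0$ is covered by countably many open sets on which $\Theta$ is a diffeomorphism. So $\Theta(q)$ is a regular value for all $q$ in a residual set. For such $q$, the fibre $\Theta^{-1}(\Theta(q))$ is discrete. Its intersection with a closed ball is compact, because its elements satisfy $\tilde q=\Theta(q)-B\N(\tilde q)$. That intersection is therefore finite, and by \eqref{final} it contains every potential in the ball which is isospectral to $q$.
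\end{itemize}
This proves Theorem \ref{thm}.

\medskip
\noindent{\it Remark.} The argument also gives Lipschitz stability in terms of the characteristic functions. For $q,\tilde q\in L^2_0$, let $\mathcal D$ be the difference of the left-hand sides of \eqref{split} for $\tilde q$ and for $q$. If $\mathcal D\in\H$, then $\Theta(\tilde q)-\Theta(q)=B\mathcal D$. Hence $\|\tilde q-q\|\le C\|\mathcal D\|_\H$ whenever $\|q\|,\|\tilde q\|\le\rho$.

\end{document}
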